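\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amssymb,enumerate,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}\newcommand{\J}{\mathbb J}\newcommand{\MJ}{\mathcal M\mathbb J}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cT}{\mathcal T}
\newcommand{\SL}{\mathrm{SL}_2}\newcommand{\Mp}{\mathrm{Mp}_2}
\newcommand{\ov}{\overline}\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}
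\DeclareMathOperator{\disc}{disc}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Maass-Jacobi forms with singularities]{Maass-Jacobi forms with singularities:
a theta-like decomposition without Heisenberg harmonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Raum, and Richter determined the structure of real-analytic Jacobi forms with
singularities that are annihilated by both the Casimir operator and the Heisenberg Laplace
operator. We remove the second condition, and we allow any Casimir eigenvalue. Modulo forms
without singularities, every eigenfunction of non-zero index is a finite sum of covariant
derivatives of meromorphic Jacobi forms and of $\wh\mu$-sums, of their conjugates, and of explicit
lattice sums. For harmonic forms of weights $\frac12$ and $\frac32$, Heisenberg harmonicity is
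automatic up to a form without singularities.
\end{abstract}

\maketitle

\section{Introduction}

The function $\wh\mu$ of Zwegers \cite{Zw} transforms like a Jacobi form, but it is not
holomorphic and it has poles. The Maass-Jacobi forms of Berndt and Schmidt \cite{BS}, Pitale
\cite{Pi}, and Bringmann and Richter \cite{BR} are eigenfunctions of the third order Casimir
operator $\cC_{k,m}$, and they have no singularities. Bringmann, Raum, and Richter \cite{BRR}
admitted singularities of type $fg^{-1}$ with real-analytic $f$ and $g$. They judged the full
kernel of $\cC_{k,m}$ too large to be analyzed, and required in addition that the Heisenberg
Laplace operator annihilate the form. Their main results \cite[Theorems 1.1 and 1.3]{BRR} say that
such an \emph{H-harmonic} form is the sum of a form that is holomorphic in $z$ and a meromorphic
form if $m>0$, and that for $m<0$ it has a theta-like decomposition
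\begin{equation}\label{eq:thetalike}
\sum_l h_l\,\wh\mu_{|m|,l}+\psi ,
\end{equation}
with a vector-valued modular form $(h_l)_l$ and a meromorphic Jacobi form $\psi$.
Westerholt-Raum \cite{WR} extended this to lattice indices, again assuming H-harmonicity. Singular
forms that are subject to the Casimir equation alone occur, in index $0$, in recent work of
Bringmann, Gupta, and Pandey \cite{BGP}.

In this paper, we drop H-harmonicity and put no other hypothesis in its place. We keep the
singularities of \cite{BRR}, and we treat all eigenvalues. Throughout, $k,m\in\frac12\Z$,
$m\neq0$, and $\nu\in\C$. Let $\MJ_{k,m}(\nu)$ be the space of Jacobi forms with singularities on
which
\[
\Omega:=2\,\cC_{k,m}+\big(k-\tfrac32\big)^2
\]
acts by $\nu^2$ (see Definition~\ref{def:forms}), and let $\J_{k,m}(\nu)$ be the subspace of forms
without singularities. The harmonic case is $\nu=k-\frac32$.

We need the following building blocks. Let $\cT_{k,m}$ be the space of meromorphic Jacobi forms if
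$m>0$, and the space of sums \eqref{eq:thetalike} with $h_l$ holomorphic on $\HH$ if $m<0$ (see
Section~\ref{sec:theta}). The Heisenberg raising operator $Y_+$ and the covariant heat operator
$D_+$ raise the weight by $1$ and $2$, and the conjugation
$\phi^*:=y^ke^{-4\pi mv^2/y}\,\ov\phi$, where $y=\im\tau$ and $v=\im z$, changes the signs of
weight and index. The space $\cE_{k,m}(\nu)$ is spanned by the lattice sums \eqref{eq:E} if $k\in\Z$
and $\nu^2=\frac14$, and it is zero otherwise. Finally, $I_k(\nu)$ is the finite set of pairs
$(d,j)$ of non-negative integers such that
\[
k-d-2j\in\big\{\tfrac32+\nu,\ \tfrac32-\nu\big\}
\]
and such that $j$ is minimal with this property for the given $d$.

\begin{theorem}\label{thm:main}
\
\begin{enumerate}[(1)]
\item The space $\MJ_{k,m}(\nu)$ consists exactly of the functions
\begin{equation}\label{eq:main}
\phi=\phi_0+\sum_{(d,j)\in I_k(\nu)}Y_+^dD_+^j\psi_d
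+\Big(\sum_{(d,j)\in I_{-k}(\nu)}Y_+^dD_+^j\wt\psi_d\Big)^{*}+E ,
\end{equation}
where $\phi_0\in\J_{k,m}(\nu)$, $\psi_d\in\cT_{k-d-2j,m}$, $\wt\psi_d\in\cT_{-k-d-2j,-m}$, and
$E\in\cE_{k,m}(\nu)$.
\item The form $\phi$ determines $E$. It determines each $\psi_d$ and $\wt\psi_d$ up to a
holomorphic form, and hence uniquely if the index of that form is negative.
\item If $\nu\notin k-\frac32+\Z$, then $\MJ_{k,m}(\nu)=\J_{k,m}(\nu)$.
\end{enumerate}
\end{theorem}

The remainder $\phi_0$ has an ordinary, though infinite, theta decomposition with Maass forms as
coefficients (Proposition~\ref{prop:smooth}). In the harmonic case, Theorem~\ref{thm:main} shows
precisely what is lost by imposing H-harmonicity.

\begin{corollary}\label{cor:harmonic}
Modulo forms without singularities, the kernel of $\cC_{k,m}$ is the direct sum of the
H-harmonic space $\cT_{k,m}$ and the spaces in Table~\ref{tab}. In particular, for
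$k\in\{\frac12,\frac32\}$ every harmonic form is H-harmonic up to a form without singularities.
\end{corollary}

\begin{table}[ht]
\begin{tabular}{ll}
\toprule
Weight & Additional summands\\
\midrule
$k\le0$ & $(Y_+^dD_+^j\cT_{k,-m})^*$ with $d+2j=-2k$\\[2pt]
$k=\frac12,\frac32$ & none\\[2pt]
$k=1$ & $\cE_{1,m}(\frac12)$\\[2pt]
$k=2$ & $\cE_{2,m}(\frac12)$ and $Y_+\cT_{1,m}$\\[2pt]
$k\ge\frac52$ & $Y_+^dD_+^j\cT_{3-k,m}$ with $d\ge1$ and $d+2j=2k-3$\\
\bottomrule
\end{tabular}
\medskip
\caption{Harmonic forms that are not H-harmonic}\label{tab}
\end{table}

\begin{example}
Let $\phi_{-1,2}$ and $\phi_{0,1}$ be the weak Jacobi forms of \cite{EZ}.
\begin{enumerate}[(1)]
\item The form $Y_+(1/\phi_{-1,2})$ is harmonic of weight $2$ and index $-2$.
\item The form $e^{4\pi v^2/y}/\,\ov{\phi_{0,1}}$ is harmonic of weight $0$ and index $1$. It has
moving antiholomorphic poles.
\end{enumerate}
No H-harmonic form has the same singular part as either of these.
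\end{example}

The main difficulty is to control the singularities. For H-harmonic forms this is done by an
elliptic equation in $z$. The operator $\Omega$ is not elliptic, and it has solutions with
singularities of quite different shapes (see Remark~\ref{rem:local}). Our second result says that
no Jacobi form has such singularities.

\begin{theorem}\label{thm:poles}
Every $\phi\in\MJ_{k,m}(\nu)$ is locally of the form $F/(G\wt G)$, where $F$ is real-analytic, $G$
is holomorphic, $\wt G$ is antiholomorphic, and neither $G$ nor $\wt G$ vanishes identically on a
fiber $\{\tau\}\times\C$.
\end{theorem}

We impose no growth condition at the cusps, either on $\phi$ or on the terms of \eqref{eq:main}.
Thus our theorems apply in particular under the growth condition of \cite{BRR}, but we do not
claim that the individual terms inherit it. Apart from this point, Theorem~\ref{thm:main} contains
the structure theorems of \cite{BRR} (see Remark~\ref{rem:BRR}). As in \cite{BRR}, logarithmic
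singularities are not considered.

Section~\ref{sec:operators} collects facts on differential operators. In Section~\ref{sec:forms},
we define our spaces and expand the forms without singularities. In Section~\ref{sec:sing}, we
prove Theorem~\ref{thm:poles}. We determine the possible principal parts in
Section~\ref{sec:principal}, and we realize them in Section~\ref{sec:theta}, where we prove
Theorem~\ref{thm:main}.

\section{Differential operators for the Jacobi group}\label{sec:operators}

Write $\tau=x+iy$ and $z=\alpha\tau+\beta$ with $\alpha,\beta\in\R$, so that $\alpha=v/y$. On
functions of weight $k$ and index $m$, the raising and lowering operators are
\begin{align*}
X_+&=2i(\partial_\tau+\alpha\partial_z)-4\pi m\alpha^2+\tfrac ky,&
X_-&=-2iy^2(\partial_{\ov\tau}+\alpha\partial_{\ov z}),\\
Y_+&=i\partial_z-4\pi m\alpha,& Y_-&=-iy\partial_{\ov z}.
\end{align*}
They are covariant for the usual slash action $|_{k,m}$ of the real Jacobi group, and they change
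the weight by $\pm2$ and $\pm1$ (see \cite{BS,BRR}). In the coordinates
$(\tau,\ov\tau,\alpha,\beta)$,
\begin{equation}\label{eq:coords}
\begin{aligned}
X_+&=2i\partial_\tau-4\pi m\alpha^2+\tfrac ky,& X_-&=-2iy^2\partial_{\ov\tau},\\
Y_+&=\tfrac1{2y}(\partial_\alpha-\ov\tau\partial_\beta)-4\pi m\alpha,\qquad&
Y_-&=\tfrac12(\partial_\alpha-\tau\partial_\beta).
\end{aligned}
\end{equation}
Functions of $\tau$ alone have index $0$, and on them $X_\pm$ are the Maass operators. The non-zero
commutators are
\[
[X_-,X_+]=-k,\quad [Y_-,Y_+]=-2\pi m,\quad [X_-,Y_+]=-Y_-,\quad [Y_-,X_+]=Y_+ .
\]
A function is H-harmonic if it is annihilated by $\cN:=-Y_+Y_-/(2\pi m)$. Following \cite{BS}, set
$D_\pm:=X_\pm\pm Y_\pm^2/(4\pi m)$ and $H:=k-\frac12-\cN$. These operators commute with $Y_\pm$, and
$[D_+,D_-]=H$. The operator
\begin{equation}\label{eq:Omega}
\begin{aligned}
\Omega&=4D_+D_-+(H-1)^2\\
&=4X_+X_--\tfrac1{\pi m}\big(X_+Y_-^2-Y_+^2X_--(k-2)Y_+Y_-\big)+\big(k-\tfrac32\big)^2
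\end{aligned}
\end{equation}
commutes with $X_\pm$ and $Y_\pm$. The involution $\phi\mapsto\phi^*$ interchanges $X_+$ with $X_-$,
$Y_+$ with $Y_-$, and $D_+$ with $D_-$, and it commutes with $\Omega$.

\begin{lemma}\label{lem:seed}
Put $\zeta=\ov z/y$. For integers $a,b$, the function
\[
\Phi_{a,b}:=e^{-2\pi im\alpha z}\,e^{-z\zeta}\,z^{-a}\zeta^{-b}
\]
is $\SL(\R)$-invariant of weight $a-b$ and index $m$, and $\Omega\Phi_{a,b}=\frac14\Phi_{a,b}$.
\end{lemma}

\begin{proof}
The functions $z$ and $\zeta$ are invariant of index $0$ and weights $-1$ and $1$, and
$e^{-2\pi im\alpha z}$ is invariant of index $m$ and weight $0$. On functions
$e^{-2\pi im\alpha z}f(z,\zeta)$ with $\zeta f_\zeta-zf_z=kf$, our operators act through $f$ by
\[
X_+=-\zeta\partial_z,\quad X_-=-z\partial_\zeta,\quad Y_+=i(\partial_z-\pi m\zeta),\quad
Y_-=-i(\partial_\zeta+\pi mz).
\]
Let $A=\partial_z+\pi m\zeta$, $B=\partial_\zeta-\pi mz$, and $N=AB/(2\pi m)$. Then $[B,A]=2\pi m$,
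$D_+=-A^2/(4\pi m)$, $D_-=B^2/(4\pi m)$, and $H=N+\frac12$. Hence
$\Omega=-N(N-1)+(N-\frac12)^2=\frac14$.
\end{proof}

\begin{remark}\label{rem:local}
In weight $0$, every function $e^{-2\pi im\alpha z}f(\alpha,\beta)$ is annihilated by $X_\pm$, and
therefore has eigenvalue $\frac14$. The choice $f=(\alpha^2+\beta^4)^{-1}$ shows that
Theorem~\ref{thm:poles} is not a local statement.
\end{remark}

\section{Maass-Jacobi forms}\label{sec:forms}

Fix a subgroup $\Gamma\subset\Mp(\Z)$ of finite index and a character $\chi$ of $\Gamma$ of finite
order. We call $\phi$ \emph{invariant} of weight $k$ and index $m$ if
$\phi|_{k,m}\gamma=\chi(\gamma)\phi$ for all $\gamma\in\Gamma$ and
\begin{equation}\label{eq:elliptic}
\phi(\tau,z+\lambda\tau+\mu)=(-1)^{2m(\lambda+\mu)}e^{-2\pi im(\lambda^2\tau+2\lambda z)}\phi(\tau,z)
\qquad(\lambda,\mu\in\Z).
\end{equation}
We write $\phi\|\gamma$ for the action of $\Gamma^{\rm J}:=\Gamma\ltimes\Z^2$ that includes these
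multipliers. The forms $\wt\psi_d$ in \eqref{eq:main} are understood to have character $\ov\chi$.

\begin{definition}\label{def:forms}
The space $\MJ_{k,m}(\nu)$ consists of all $\phi$ with the following properties.
\begin{enumerate}[(1)]
\item Locally on $\HH\times\C$, the function $\phi$ is a quotient of real-analytic functions, and
its singular set meets each fiber $\{\tau\}\times\C$ in a discrete set.
\item The function $\phi$ is invariant of weight $k$ and index $m$.
\item We have $\Omega\phi=\nu^2\phi$ outside the singular set.
\end{enumerate}
\end{definition}

A meromorphic Jacobi form is a meromorphic function that satisfies (1) and (2).

Let $m>0$, and let $l$ run through representatives of $(m+\Z)/2m\Z$. For each $\tau$, the series
\[
\theta_{m,l}:=\sum_{n\in\Z}(-1)^{2mn}\exp\Big(2\pi i\Big(\tfrac{(l+2mn)^2}{4m}\tau+(l+2mn)z\Big)\Big)
\]
form a basis of the entire solutions of \eqref{eq:elliptic}. They form a vector-valued Jacobi form
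of weight $\frac12$, and $Y_-\theta_{m,l}=D_\pm\theta_{m,l}=0$. With $dA$ the Lebesgue measure,
\begin{equation}\label{eq:orth}
\int_{\C/(\Z\tau+\Z)}\theta_{m,l}\,\ov{\theta_{m,l'}}\,e^{-4\pi mv^2/y}\,dA=\delta_{l,l'}\sqrt{y/4m}.
\end{equation}
For negative index, \eqref{eq:elliptic} has no non-zero entire solution.

The next proposition is the usual consequence of the Stone-von Neumann theorem (compare
\cite{BS,Pi}). The case $m<0$ follows from it by conjugation.

\begin{proposition}\label{prop:smooth}
Let $m>0$. Every $\phi\in\J_{k,m}(\nu)$ has a unique expansion
\[
\phi=\sum_{d\ge0}Y_+^d\Big(\sum_lh_{d,l}\,\theta_{m,l}\Big),
\]
which converges uniformly on each torus. Here $(h_{d,l})_l$ is modular of weight
$\kappa=k-d-\frac12$ and satisfies $4X_+X_-h_{d,l}=(\nu^2-(\kappa-1)^2)h_{d,l}$. Each term lies in
$\J_{k,m}(\nu)$.
\end{proposition}

\begin{proof}
For the measures $y^ke^{-4\pi mv^2/y}dA$, the adjoint of $Y_+$ is $-Y_-$. Thus $\cN$ is elliptic,
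self-adjoint, and non-negative on each torus. By the commutation relations its eigenvalues are the
integers $d\ge0$, with eigenspaces spanned by the $Y_+^d\theta_{m,l}$. This gives the expansion,
whose terms are invariant by uniqueness. Since $\Omega$ preserves the kernel and the image of
$\cN-d$, each term is an eigenfunction. Finally, $D_\pm(h\theta_{m,l})=(X_\pm h)\theta_{m,l}$, which
yields the equation for $h_{d,l}$. It is elliptic, so $h_{d,l}$ is real-analytic.
\end{proof}

We now define the lattice sums. Let $k\in\Z$ and let $a,b\ge1$ with $a-b=k$. For a torsion section
$u_0=\{z=\alpha_0\tau+\beta_0\}$, where $\alpha_0,\beta_0\in\mathbb Q$, let $\Phi_{a,b}^{u_0}$ be the
image of $\Phi_{a,b}$ under the slash action of the translation by $(-\alpha_0,-\beta_0)$. Call $u_0$
\emph{admissible} if $\Phi_{a,b}^{u_0}$ is fixed by the stabilizer $\Gamma^{\rm J}_{u_0}$. This does
not depend on $(a,b)$, since $z\zeta$ has weight $0$. For admissible $u_0$, set
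\begin{equation}\label{eq:E}
E_{a,b}^{u_0}:=\sum_{\gamma\in\Gamma^{\rm J}_{u_0}\backslash\Gamma^{\rm J}}\Phi_{a,b}^{u_0}\big\|\gamma .
\end{equation}
The orbit of $u_0$ is a finite union of cosets of $\Z^2$. Because of the factor $e^{-|z|^2/y}$, the
series converges normally in a complex neighborhood of each point, once finitely many terms are
omitted. By Lemma~\ref{lem:seed}, $E_{a,b}^{u_0}\in\MJ_{k,m}(\frac12)$.

\section{Maass-Jacobi forms with singularities}\label{sec:sing}

In this section, we prove Theorem~\ref{thm:poles}. We first restrict the complex hypersurfaces
along which a local solution of $P:=\Omega-\nu^2$ can have a pole. This step is similar in spirit
to Friedlander's classification of simple progressing waves \cite{Fr}. We then use modularity to
exclude the unwanted cases.

\subsection{Complexification}
Regard $\tau$, $\tau':=\ov\tau$, $\alpha$, and $\beta$ as independent complex variables, and encode
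them in the polynomials
\[
Q(W)=(W-\tau)(W-\tau')/y,\qquad u(W)=\alpha W+\beta .
\]
Thus $z=u(\tau)$ and $\ov z=u(\tau')$. For polynomials of degree at most $2$, put
$\langle Q,B\rangle=Q'B'-QB''-Q''B$, which is a constant, and $\disc Q=\langle Q,Q\rangle$. Then $Q$
lies on the quadric $\cQ=\{\disc Q=-4\}$, and $\HH$ is the set of positive definite real
$Q\in\cQ$. We call the points of $\HH\times\R^2\subset\cQ\times\C^2$ \emph{real}. The group $\SL(\C)$
acts on $Q$ and $u$ as on binary forms, and the covariance of $P$ extends to it. We only apply $P$
where $\tau,\tau'\ne\infty$.

Write covectors as $\xi+\eta$, with $\xi$ a covector on $\cQ$ and $\eta$ one on $\C^2$. From
\eqref{eq:coords} and \eqref{eq:Omega} we read off the following facts.
\begin{enumerate}[(P1)]
\item The operator $P$ is the sum of $16y^2\partial_\tau\partial_{\tau'}$ and of terms of order at
most $1$ in $Q$ and at most $2$ in $u$.
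\item Up to a constant, its principal symbol is
\[
\sigma=\xi_\tau(\eta_\alpha-\tau\eta_\beta)^2+\xi_{\tau'}(\eta_\alpha-\tau'\eta_\beta)^2 .
\]
For $\eta=du(w):=w\,d\alpha+d\beta$ this equals $\xi(V_w)$, where
$V_w=(w-\tau)^2\partial_\tau+(w-\tau')^2\partial_{\tau'}$ spans the tangent lines of the horocycles
$\{Q(w)=\mathrm{const}\}$.
\item If $\sigma$ vanishes on a plane of covectors that projects isomorphically onto the
$\eta$-plane, then this plane is $\{\xi=0\}$. Indeed, two coprime quadratic forms satisfy no
non-trivial relation with linear coefficients.
\end{enumerate}
We call a smooth hypersurface \emph{polar} if there is locally a meromorphic function $\phi$ with
a pole along it such that $P\phi$ is holomorphic. The leading term of $P\phi$ shows that $\sigma$
vanishes on the conormals of a polar hypersurface.

Our first lemma is a variant of Zerner's extension argument (see \cite{BoS}).

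\begin{lemma}\label{lem:CK}
Let $(a,b,t)\in\C\times\C^2\times\C$ be local coordinates with $\sigma(da)\ne0$ at the origin. Let
$T,c_1,\dots,c_n$ be multivalued holomorphic functions of $(a,b)$ near $0$, defined for $a\neq0$,
such that $c_n\not\equiv0$ and $T\to0$ as $(a,b)\to0$. Suppose that $\phi=\sum_ic_i(t-T)^{-i}$ is
such that $P\phi$ has no pole along $t=T$. Then $T$ is single-valued. If $T=0$, then the $c_i$ are
holomorphic at the origin.
\end{lemma}

\begin{proof}
Fix a small $\rho$, and then $\delta$ such that $|T|<\rho/2$ for $|a|,|b|<\delta$. Let $a_0\ne0$ be
small, and choose a branch of $\phi$ near $a=a_0$. Solve $P\psi=0$ with the same Cauchy data as
$\phi$ on $\{a=a_0,\ |b|<\delta,\ \rho/2<|t|<2\rho\}$. In the linear Cauchy-Kovalevskaya theorem the
radius of existence does not depend on the data. Hence, if $a_0$ is small enough, $\psi$ is
holomorphic near $\{|a|\le|a_0|,\ |b|\le\delta/2,\ |t|=\rho\}$.

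The function $\phi-\psi$ has zero Cauchy data, and $P(\phi-\psi)$ is holomorphic for $|t|\le\rho$.
Recursively, all Taylor coefficients of $\phi-\psi$ in $a-a_0$ are holomorphic for $|t|\le\rho$.
Therefore $\oint_{|t|=\rho}t^i\phi\,dt=\oint_{|t|=\rho}t^i\psi\,dt$ for all $i\ge0$, and the right
side is holomorphic at $(a,b)=0$. These moments determine the rational function
$t\mapsto\phi$, and for $T=0$ they are constant multiples of the $c_{i+1}$.
\end{proof}

\subsection{Polar hypersurfaces}
We describe a hypersurface by the tangent lines $u(w)=\Psi$ of its fibers over $\cQ$. A
\emph{sheet} is a connected manifold $M$ with a local isomorphism $(Q,w):M\to\cQ\times\C$ and a
holomorphic function $\Psi$ such that $V_w\Psi=0$. Let $\partial$ be the derivative in $w$ at fixed
$Q$. Where $r:=Q(w)\ne0$, the functions $w$, $r$, and $p:=Q'(w)$ are coordinates, $\Psi$ depends
only on $(w,r)$, and
\[
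\partial=\partial_w+p\,\partial_r+\tfrac{p^2+4}{2r}\,\partial_p .
\]
Map $M$ to $\cQ\times\C^2$ by $u=\Psi+(\partial\Psi)(W-w)$. With $R:=\partial^2\Psi$ and
$\omega:=dr-p\,dw$, we have on $M$
\begin{equation}\label{eq:sheet}
\partial u=R\cdot(W-w),\qquad du(w)=\Psi_r\,\omega .
\end{equation}
The map is an immersion on $M^\circ:=\{rR\Psi_r\ne0,\ \tau,\tau'\neq\infty\}$, which is connected. We
call the sheet polar if some non-empty open subset of $M^\circ$ has polar image.

\begin{lemma}\label{lem:continue}
A principal part along an open subset of $M^\circ$ that is annihilated by $P$ continues analytically
along every path in $M^\circ$.
\end{lemma}

\begin{proof}
Let $t$ be a local equation of the image of $M^\circ$, and write principal parts of order at most
$n$ as $\sum_{i<n}c_i\,\partial_t^i(1/t)$, with functions $c_i$ on $M^\circ$. Multiplication by $t$
lowers $i$. Annihilation by $P$ is a linear system of differential equations for the $c_i$. Give
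$c_i$ the degree $-i$. The symbol of the system at a covector $\varkappa$ on $M^\circ$ is then the
multiplication of the polynomial $\sum_ic_iZ^i$ by $\sigma(\varkappa+Z\,dt)$. So if $\varkappa\ne0$ lies
in the characteristic variety, then $\sigma$ vanishes on the plane spanned by $\varkappa$ and $dt$.

By \eqref{eq:sheet}, $dt$ is proportional to $du(w)-\Psi_r\omega$, and $\Psi_r\neq0$. By (P3), the
plane contains a covector $\xi\ne0$ with no $\eta$-component. By (P2), $\xi(V_w)=0$. Thus $\xi$ and
$\varkappa$ are multiples of $\omega$, and the symbols of $\partial$ and $\partial_p$ vanish on the
characteristic variety. The ideal of a characteristic variety is closed under Poisson brackets
\cite{Ga}. Hence the symbol of $[\partial_p,\partial]=\partial_r+\frac pr\partial_p$ vanishes there as
well, and the characteristic variety lies in the zero section. Such a system is a flat connection
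of finite rank \cite[\S2.2]{HTT}, and its solutions form a local system.
\end{proof}

Next we exclude moving cusps in the fibers.

\begin{lemma}\label{lem:cusp}
Let $M$ be a polar sheet, and let $Y$ be an irreducible component of $\{R=0\}$ to which $\partial$ is
not everywhere tangent. Then $u$ is constant on $Y$, and $\Psi_r=0$ on $Y\cap\{r\neq0\}$.
\end{lemma}

\begin{proof}
Near a generic point we have $Y=\{w=w_1(Q)\}$, the function $R$ is a unit times $(w-w_1)^e$ with
$e\ge1$, and $u=u_1(Q)$ on $Y$. Suppose that $du_1\ne0$. By (P3), applied to the conormal plane of
the graph of $u_1$, there is a constant $w_2\ne w_1$ such that $a:=(u-u_1(Q))(w_2)$ has
$\sigma(da)\ne0$. Put $b:=Q$ and $t:=(u-u_1(Q))(w_3)$ with $w_3\ne w_2$.

By \eqref{eq:sheet}, the function $a$ on $M$ is a unit times $(w-w_1)^{e+1}$, and at fixed $Q$ we
have $dt/da=(w_3-w)/(w_2-w)$. So the image of $M$ is the graph of a function $t=T(a,b)$ with $e+1$
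distinct branches, which are permuted around $a=0$. This contradicts Lemmas~\ref{lem:continue}
and~\ref{lem:CK}. The last claim follows from \eqref{eq:sheet}.
\end{proof}

\begin{proposition}\label{prop:local}
Near a generic point, a polar hypersurface $S$ is of one of the following types.
\begin{enumerate}[(a)]
\item It is the product of a curve in $\cQ$ with $\C^2$.
\item It is the product of $\cQ$ with a curve in $\C^2$.
\item Its fibers over $\cQ$ are lines.
\item It is contained in $\{\disc(Q-K(u))=0\}$, where
\[
K(u)=Q_0+(u-u_0)^2/c\qquad\text{or}\qquad K(u)=\ell\cdot(u-u_0).
\]
Here $Q_0\in\cQ\cup\{0\}$, $c\in\C^\times$, and $u_0$ and $\ell\ne0$ are polynomials of degree at most
$1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $S$ is not of type (a), (b), or (c). The tangent lines of its fibers can be written as
$u(w)=\Psi(Q,w)$, and its conormal is $du(w)-d_Q\Psi$. By (P2), $V_w\Psi=0$. So $S$ comes from a polar
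sheet, and we may let $p$ range over $\C$. It suffices to show that
\begin{equation}\label{eq:Psi}
\Psi=u_0(w)+\sqrt{c\,(r-Q_0(w))}\qquad\text{or}\qquad\Psi=u_0(w)+r/\ell(w),
\end{equation}
because $Q-K(u)$ then has a double root at $w$. We have
\[
R=\big(\Psi_{rr}+\tfrac1{2r}\Psi_r\big)p^2+2\Psi_{wr}\,p+\Psi_{ww}+\tfrac2r\Psi_r .
\]

\emph{Step 1.} Suppose that $R$ is independent of $p$. Then $\Psi=C\sqrt r+A(w)$ with a constant
$C\ne0$, and $R=A''(w)+Cr^{-3/2}$. We may let $\sqrt r$ range over $\C^\times$. If $A''\not\equiv0$,
then $\{R=0\}$ contradicts Lemma~\ref{lem:cusp}. So \eqref{eq:Psi} holds with $Q_0=0$.

Otherwise $\{R=0\}$ has a component $Y$ that is locally a graph over the $(w,r)$-plane. By
Lemma~\ref{lem:cusp}, $\partial$ is tangent to $Y$, and $\partial u=0$ on $Y$ by \eqref{eq:sheet}.
Hence $Y$ maps locally onto a curve $s\mapsto(Q_s,u_s)$, with $s$ in a disc, and
\begin{equation}\label{eq:conoid}
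\Psi=u_s(w),\qquad\text{where $s$ is defined by }Q(w)=Q_s(w).
\end{equation}
Denote $s$-derivatives of $Q_s$ and $u_s$ by dots. Since $\Psi_r=\dot u_s(w)/\dot Q_s(w)$, we may
assume that $\dot u_s\ne0$ and $\dot Q_s\ne0$. Formula \eqref{eq:conoid} defines a polar sheet on
which $w$ is restricted only by $\dot Q_s(w)\ne0$.

\emph{Step 2.} We show that $\disc\dot Q_s=0$. If not, then $\dot Q_s$ has a simple root $w_s$ with
$\dot u_s(w_s)\ne0$, and we may assume that $w_s\neq\infty$. Note that $Q_s(w_s)\ne0$, since
$\langle Q_s,\dot Q_s\rangle=0$. Parametrize the sheet by $(s,w,q)$, where $q=\partial s$. Then
\[
Q(w)=Q_s(w),\qquad Q'(w)=Q_s'(w)+q\,\dot Q_s(w),\qquad u=u_s+q\,\dot u_s(w)(W-w).
\]
These formulas remain holomorphic at $e:=w-w_s=0$. Comparing values and derivatives at $w$ gives
$Q=Q_{s+qe}+O(e^2)$. Choose coordinates $(\tilde s,n)$ on $\cQ$ in which $Q_s=(s,0)$, and put
$a:=(u-u_{\tilde s})(w_{\tilde s})$. Then $(\tilde s,\alpha,a,n)$ are coordinates on $\cQ\times\C^2$. On
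the sheet,
\begin{align*}
\tilde s&=s+qe+O(e^2),& \alpha&=u_s'+q\,\dot u_s(w_s)+O(e),\\
n&=O(e^2),& a&=q\,\dot u_s(w_s)(q\dot w_s-2)\,e+O(e^2).
\end{align*}
Near $e=0$ and for generic $q$, the image is therefore a smooth hypersurface
\[
t:=n-a^2h(\tilde s,\alpha,a)=0 .
\]
At $e=0$ we have $da=du(w_s)+\dot u_s(w_s)(q\dot w_s-1)\,d\tilde s$. Moreover $V_{w_s}$ is tangent to
$\{n=0\}$, because $\dot Q_s(w_s)=0$. Hence $\sigma(da)\ne0$ for generic $q$. By
Lemmas~\ref{lem:continue} and~\ref{lem:CK}, $P$ annihilates a non-zero principal part
$\sum_ic_it^{-i}$ whose coefficients are holomorphic at $a=0$.

Assign the degrees $1$ to $a$, $2$ to $n$ and $t$, and $0$ to $\tilde s$ and $\alpha$. By (P1), the terms
of $P$ have degree at least $-4$, and only $\partial_n^2$ and $\partial_n\partial_a^2$ can attain this
bound. By (P2), the coefficient of $\partial_n\partial_a^2$ is proportional to $dn(V_{w_{\tilde s}})$,
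which vanishes at $n=0$. The coefficient of $\partial_n^2$ is
$16y^2\,\partial_\tau n\,\partial_{\tau'}n$. It is non-zero, since $\disc\dot Q_s\neq0$ means that both
$\tau$ and $\tau'$ have non-zero derivative along the curve. Thus $\partial_t^2$ annihilates the part
of lowest degree of $\sum_ic_it^{-i}$, which is absurd.

\emph{Step 3.} By Step 2, the $Q_s$ have a common root. Move it to $\infty$ and reparametrize, so that
$Q_s=s+\iota W$ with $\iota=\pm2i$. Write $u_s=f(s)+g(s)W$. Now $s=r-\iota w$ and
$q=\partial s=p-\iota$, and $w$ ranges over $\C$. We have $\partial q=Q''$,
$q(q+2\iota)=2rQ''$, and
\[
R=(f''+wg'')q^2+2g'q+(f'+wg')Q''.
\]
Near $Q=Q_s$, where $q=Q''=0$, the quotient $R/Q''$ is holomorphic. Its value at $Q=Q_s$ is
$3g'w+f'+2sg'/\iota$. If $g'\ne0$, then this has a simple zero in $w$. The corresponding component of
$\{R=0\}$ is transversal to $\partial$, and on it $u=u_s$ over $Q_s$. This contradicts
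Lemma~\ref{lem:cusp}. So $g$ is constant, $\Psi_r=f'\ne0$, and
\[
R=f''q^2+f'Q''=\frac q{2r}\big((2rf''+f')q+2\iota f'\big).
\]
By Lemma~\ref{lem:cusp}, $\partial R=f'''q^3+3f''qQ''$ vanishes where the last factor does. There
$q\ne0$ and $Q''=-f''q^2/f'$. Hence $f'f'''=3(f'')^2$, which says that $(f')^{-2}$ is an affine function
of $s$. Up to an additive constant, $f$ is $\sqrt{c(s-s_0)}$ or a multiple of $s$. This gives
\eqref{eq:Psi}, whose shape is preserved by $\SL(\C)$.
\end{proof}

\subsection{Modularity}
Let $\phi\in\MJ_{k,m}(\nu)$. It extends meromorphically to a complex neighborhood of each real point,
and its singular set is the set of real points of the polar divisor. Let $\cD$ be the union of the
finitely many $\SL(\Z)$-translates of this divisor. Then $\cD$ is invariant under
$\SL(\Z)\ltimes\Z^2$, and it has finitely many real points on each torus.

By a \emph{component} we mean an irreducible component of the germ of $\cD$ at a real point. By the
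identity theorem, each component has one of the types in Proposition~\ref{prop:local} throughout.
Type (a) would contain an open part of a real fiber, so it does not occur. For type (b), collect the
tangent directions of the curves at all real points above $\tau$. This finite subset of
$\mathbb P^1(\C)$ is locally constant in $\tau$. Hence it is $\SL(\Z)$-invariant, and therefore
empty.

\begin{lemma}\label{lem:conic}
There is no component of type (d).
\end{lemma}

\begin{proof}
Let $g=\disc(Q-K(u))=-4-2\langle Q,K(u)\rangle+\disc K(u)$, and let $S=\{g=0\}$. The fiber of $S$
over $Q$ is a smooth conic, unless $\disc(Q-Q_0)=0$ in the first case, or $\ell$ divides $Q$ as a
binary form in the second. In these exceptional cases $g(Q,\cdot)$ is the square of an affine
function, which is zero only for $Q=Q_0$. Thus $S$ is irreducible. On $S$, the differential $d_Qg$
vanishes only where $Q=K(u)$, which is at most a curve. So $S$ is normal, and hence locally
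irreducible. Note that $S$ determines $\Psi$, and so it determines the data in \eqref{eq:Psi}.

Let $\Sigma$ be the set of real points at which the germ of $S$ is a component, and suppose that
$\Sigma\ne\emptyset$. By local irreducibility, $\Sigma$ is open and closed in the real locus of $S$. Only
finitely many hypersurfaces of type (d) provide components at the points of a given compact set.
As the $\Z^2$-translates of $S$ are distinct, the map $\Sigma\to\HH$ is proper with finite fibers. Let
$Z$ be its image, which is closed.

If $Q_0=0$ and $u_0$ is real, then the real fibers of $S$ are ellipses or empty, which is impossible.
In the other cases we attach to $S$ a non-zero polynomial $B$. It is $Q_0$ if $Q_0\neq0$, it is
$(\im u_0)^2$ if $Q_0=0$, and it is $\ell^2$ in the second case of (d). We claim:
\begin{equation}\label{eq:claim}
\text{If $Z$ contains half of a horocycle based at $w\in\R$, then $B(w)=B'(w)=0$.}
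\end{equation}
A half-horocycle leaves every horodisc that is not based at $w$. Hence it contains a sequence
$Q_n$ with $|Q_n'(w)|\to\infty$ such that $\gamma_nQ_n$ stays in a compact set for suitable
$\gamma_n\in\SL(\Z)$. The $\gamma_nB$ then range over a finite set, so that
$\langle Q_n,B\rangle=\langle\gamma_nQ_n,\gamma_nB\rangle$ is bounded. On the horocycle $r$ is constant,
and $\langle Q,B\rangle=pB'(w)-rB''-\frac{p^2+4}{2r}B(w)$. This proves \eqref{eq:claim}.

In particular, $Z\ne\HH$. Choose $(Q_1,u_1)\in\Sigma$ above a boundary point of $Z$. The isolated zero
$u_1$ of $g(Q_1,\cdot):\R^2\to\C$ has winding number $0$, since otherwise it would persist for all
nearby $Q$. The square of an affine function would give $\pm2$, and a smooth point with non-real
tangent would give $\pm1$. Thus the conic is smooth, and it has a real tangent
$L=\{u(w)=u_1(w)\}$ at $u_1$. We may assume that $w\ne\infty$. Here $w$ is the double root of
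$Q_1-K(u_1)$, and smoothness means that
\[
\varrho:=2(u_1-u_0)(w)/c,\qquad\text{respectively}\qquad\varrho:=\ell(w),
\]
is non-zero. For $t\in\R$, let $Q^t\in\HH$ be defined by $Q^t(w)=Q_1(w)$ and $(Q^t)'(w)=Q_1'(w)+t$. For
$u=u_1+q(W-w)\in L$, the polynomial $Q^t-K(u)$ vanishes at $w$, and so
\[
g(Q^t,u)=(t-\varrho q)^2 .
\]

If $\varrho$ is real, then the path $q=t/\varrho$ lies in $\Sigma$, and $Z$ contains all $Q^t$. Suppose
that $\varrho$ is not real. For $t\ne0$ there is no real zero on $L$. Let $I(t)$ be the sum of the winding
numbers at the points of $\Sigma$ above $Q^t$ on one side of $L$, minus the sum on the other side. By
properness, $I$ is constant for $t>0$ and for $t<0$. Compute the contribution of a small disc around
$u_1$ from the boundaries of its two halves. The arcs contribute continuously in $t$. The diameter is
counted twice, and the variation of $\arg(t-\varrho q)^2$ along it tends to $2\pi$ from one side of
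$t=0$ and to $-2\pi$ from the other. So $I$ jumps by $\pm4$, and it is non-zero on one half-line.

In either case \eqref{eq:claim} applies, and $B$ has a double root at $w$. This is impossible for
$B=Q_0\in\cQ$, and also for $B=\ell^2$, since $\varrho\ne0$. If $Q_0=0$, then it shows that $(u_1-u_0)(w)$ is
real. Since $cQ_1$ and $(u_1-u_0)^2$ have the same value and derivative at $w$, first $c$ and then
$u_0'$ are real. Hence $u_0$ is real, which we have excluded.
\end{proof}

In the last case we solve a recursion in each irreducible representation, as Flaminio and Forni
\cite{FF} do for the horocycle flow.

\begin{lemma}\label{lem:lines}
Every component of type (c) is the zero set of a holomorphic function of $(\tau,z)$ or of
$(\ov\tau,\ov z)$.
\end{lemma}

\begin{proof}
Let $(Q_1,u_1)$ be a real point. By Weierstrass preparation in $\beta$, the union of the components of
type (c) at this point has an equation $\prod_j(u(w_j)-b_j)=0$. This is a polynomial in $u$ whose
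coefficients are holomorphic in $Q$. For $Q=Q_1$ all these lines pass through $u_1$, so that no $w_j$ is
real. For nearby $Q\in\HH$, each line has exactly one real point, and it is close to $u_1$.

Collect the $w_j\in\HH$ from all real points on the torus above $\tau$, with multiplicities. We obtain
an $\SL(\Z)$-equivariant multiset of constant finite size, whose symmetric functions are
real-analytic in $\tau$. Where $w=w_j$ and $b=b_j$ are holomorphic, the conormal is
$du(w)+\alpha\,dw-db$. Thus (P2) gives
\begin{equation}\label{eq:Burgers}
V_ww=0,\qquad V_wb=0 .
\end{equation}
Put $\rho_j=(w_j-\tau)/(w_j-\ov\tau)$, so that $|\rho_j|<1$. The first equation becomes
$2iy(\rho^2\partial_\tau\rho+\partial_{\ov\tau}\rho)=\rho(1-\rho)^2$. The functions
$c_n:=\frac1ny^n\sum_j\rho_j^n$ are modular of weight $-2n$ for $\SL(\Z)$. Multiplying by $\rho^{n-1}$
and summing, we find that
\begin{equation}\label{eq:chain}
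X_-c_n=2(n+1)c_{n+1}+X_+c_{n+2}\qquad(n\ge1).
\end{equation}
Dominated convergence shows that $n\|c_n\|\to0$ in the Petersson norm.

Recall that $L^2(\mathrm{PSL}_2(\Z)\backslash\mathrm{PSL}_2(\R))$ is the sum of the constants, of discrete
series of weights at least $12$, and of a direct integral of principal series with Laplace eigenvalue
$\lambda>\frac14$ (see \cite{Iw} for the absence of small eigenvalues). In each constituent, choose
unit vectors $e_n$ of weight $-2n$ such that $X_-e_n=a_ne_{n+1}$ and $X_+e_{n+1}=-a_ne_n$, where
$a_n=\sqrt{n(n+1)+\lambda}$. Since the hyperbolic metric is complete, \eqref{eq:chain} can be tested against
functions of bounded spectral support. Hence, in almost every constituent, the coefficients $x_n$ of
the $c_n$ satisfy
\[
a_nx_n+a_{n+1}x_{n+2}=2(n+1)x_{n+1}\qquad(n\ge1).
\]
For the principal series, this recursion implies that
\[
a_n^2\big(|x_n|^2+|x_{n+1}|^2\big)-(2n+1)a_n\re(x_n\ov{x_{n+1}})
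\]
is independent of $n$. This form is positive definite, since $a_n>n+\frac12$. Its integral over a bounded
part of the spectrum is $O\big(n^2(\|c_n\|^2+\|c_{n+1}\|^2)\big)=o(1)$. Thus all $x_n$ vanish.

For a discrete series with negative weights, we have $\lambda=-j(j+1)$ with $j\ge5$, and only $n>j$
occurs. The recursion holds for $n\ge j$, with $a_j=0$ and $a_n+a_{n+1}\le2(n+1)$. If $x_{j+1}\ne0$, then
$x_n/x_{j+1}$ is positive and non-decreasing for $n>j$, which is impossible.

We conclude that all $c_n$ vanish, so that $w_j=\tau$. In the same way, $w_j=\tau'$ if $\im w_j<0$. The lines
are therefore $z=b$ or $\ov z=b$. By \eqref{eq:Burgers}, $b$ depends only on $\tau$ in the first case and
only on $\tau'$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
By Proposition~\ref{prop:local}, Lemma~\ref{lem:conic}, and the discussion before it, all components of
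the polar divisor have type (c). Now apply Lemma~\ref{lem:lines}.
\end{proof}

\section{Principal parts}\label{sec:principal}

Let $\cA$ be the sheaf of real-analytic functions. Let $\cA^+$ and $\cA^-$ be the sheaves of quotients
$F/G$ and $F/\wt G$ as in Theorem~\ref{thm:poles}. Then $\cA^+\cap\cA^-=\cA$. We call the class of
$F/(G\wt G)$ modulo $\cA^++\cA^-$ its \emph{mixed part}.

\begin{proposition}\label{prop:mixed}
For every $\phi\in\MJ_{k,m}(\nu)$ there is a unique $E\in\cE_{k,m}(\nu)$ with the same mixed part.
\end{proposition}

\begin{proof}
At a real point, the mixed part is a class in the algebraic local cohomology $H^2_{[V]}(\cO)$ of the
complete intersection $V=\{G=\wt G=0\}$. Its support is a union of components of $V$, and the classes
supported on one component $Y$ are those of $H^2_{[Y]}(\cO)$. Generically, a component $Y$ is a graph
$\{z=z_1(\tau),\ \ov z=z_2(\tau')\}$, and the class is a finite sum
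$\sum_{a,b\ge1}c_{a,b}(z-z_1)^{-a}(\ov z-z_2)^{-b}$. The terms with maximal $a+b$ define a polynomial on
the conormal plane of $Y$, which $P$ multiplies by $\sigma$. By (P3), the class can be non-zero only if
$Y=\{u=u_0\}$, and then $u_0$ is real.

The set of $\tau$ for which the mixed part at $(\tau,u_0)$ is non-zero is open and closed. So there are only
finitely many such $u_0$ modulo $\Z^2$. They are permuted by $\Gamma$, and hence they are rational.
Translate one of them to $0$. The mixed part $\Pi$ along $z=0$ is then modular, with a unitary
character, for a subgroup of finite index.

The class $\delta$ of $y/(z\ov z)$ is $\SL(\R)$-invariant of weight $0$, and one checks that
$X_\pm\delta=0$. The leading term of $Y_+^iY_-^j\delta$ is a non-zero multiple of
$z^{-i-1}\zeta^{-j-1}$. Thus $\Pi$ is uniquely a finite sum of terms $c\,Y_+^iY_-^j\delta$, where $c(\tau)$ is
modular of weight $\kappa=k-i+j$. We call $i+j$ the degree of such a term. By \eqref{eq:Omega},
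\begin{equation}\label{eq:delta}
\begin{aligned}
\Omega(c\delta)={}&-\tfrac1{\pi m}\big((X_+c)Y_-^2-(X_-c)Y_+^2-\kappa c\,Y_+Y_-\big)\delta\\
&+\big(4X_+X_-c+\big((\kappa-\tfrac32)^2-2\big)c\big)\delta .
\end{aligned}
\end{equation}
Let $n$ be the top degree of $\Pi$, and index the coefficients $c_\kappa$ of degree $n$ by their weights.
Since $\Omega$ commutes with $Y_\pm$, the terms of degree $n+2$ in $P\Pi=0$ give
\begin{equation}\label{eq:top}
X_+c_{\kappa-2}-X_-c_{\kappa+2}-\kappa c_\kappa=0\qquad\text{for all }\kappa .
\end{equation}

Induction from the smallest weight shows that each $c_\kappa$ is a polynomial in $1/y$ with holomorphic
coefficients. For the largest weight $\kappa$ we have $X_+c_\kappa=0$, so that $c_\kappa=y^{-\kappa}\ov h$ with $h$
holomorphic of weight $-\kappa$. Hence $\ov h$, as a function of $\tau'$, is a finite sum
$\sum_jg_j(\tau)(\tau-\tau')^{\kappa-j}$. It does not depend on $\tau$, so it cannot be singular at $\tau'=\tau$, and
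it is a polynomial. Since $|h|$ is periodic, $h$ is constant, and then $\kappa=0$. By conjugation, the
smallest weight is $0$ as well. So the top part of $\Pi$ is a constant multiple of $Y_+^iY_-^j\delta$ with
$i-j=k$. In particular $k\in\Z$, and $u_0$ is admissible.

By \eqref{eq:delta}, this top part has eigenvalue $\frac14$. Now let $c_\kappa$ denote the coefficients of
degree $n-2$. The terms of degree $n$ in $P\Pi=0$ show that they satisfy \eqref{eq:top}, except that for
$\kappa=0$ the right side is $C(\nu^2-\frac14)$ with a constant $C\ne0$. Multiply by $y^{\kappa/2}$ and sum over
$\kappa$ to obtain
\[
2iy\,\partial_x\sum_\kappa y^{\kappa/2}c_\kappa=C\big(\nu^2-\tfrac14\big).
\]
The sum is periodic in $x$, and so $\nu^2=\frac14$. Subtracting a multiple of $E^{u_0}_{i+1,j+1}$ lowers the
degree along the orbit of $u_0$ and changes no other mixed part. Existence follows by induction. The
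leading terms show that the mixed parts of the series \eqref{eq:E}, with one $u_0$ from each orbit, are
linearly independent.
\end{proof}

We turn to sections of $\cA^+/\cA$. Such a section is supported on a complex curve in $\HH\times\C$, and it is
determined by its germs at generic points of that curve. We call it a \emph{holomorphic principal part}
if it is annihilated by $X_-$ and $Y_-$. By Weierstrass division, this means that it is locally
represented by a meromorphic function.

\begin{proposition}\label{prop:pure}
Let $\varpi$ be an invariant section of $\cA^+/\cA$ of weight $k$ with $\Omega\varpi=\nu^2\varpi$. Then
\[
\varpi=\sum_{(d,j)\in I_k(\nu)}Y_+^dD_+^j\varpi_d
\]
with unique invariant holomorphic principal parts $\varpi_d$ of weights $k-d-2j$.
\end{proposition}

\begin{proof}
The support has finitely many irreducible components modulo $\Z^2$. Near a generic point it is given by
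$t:=z-z_0(\tau)=0$. The operators $X_-$ and $Y_-$ do not increase the order of the pole in $t$. The
operator $X_+$ increases it by at most $1$, while $Y_+$ and $D_+$ increase it by exactly $1$ and $2$. In
particular, $Y_+$ and $D_+$ are injective.

If $X_-\varpi$ had the same pole order as $\varpi$, then nothing in \eqref{eq:Omega} could cancel the leading
term of $Y_+^2X_-\varpi$. Since $X_-\varpi$ is again an eigenvector, a power of $X_-$ annihilates $\varpi$.

We claim that a power of $Y_-$ annihilates $\varpi$, too. As $X_-$ and $Y_-$ commute, induction reduces us to
the case $X_-\varpi=0$. Use $(\tau,\tau',t,\alpha)$ as coordinates, and put $a:=\alpha-z_0'(\tau)$. Then
$X_-=-2iy^2\partial_{\tau'}$ and $Y_-=\frac12\partial_\alpha$, and the terms of $X_+$ and $Y_+$ that contain $\partial_t$ are
$2ia\partial_t$ and $i\partial_t$. So $\varpi=\sum_{j=1}^nc_j(\tau,\alpha)t^{-j}$, and the coefficient of $t^{-j-1}$ in $P\varpi$
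gives
\[
\big(a\,\partial_\alpha^2-(k-2)\partial_\alpha\big)c_j=L_jc_{j+1},\qquad c_{n+1}=0,
\]
with differential operators $L_j$ whose coefficients are polynomial in $\alpha$. Hence
$\partial_\alpha c_n=C(\tau)a^{k-2}$, and all $c_j$ continue as multivalued functions to $a\ne0$.

The $c_j$ are in fact holomorphic at generic points of $a=0$. If $z_0''\not\equiv0$, then this follows from
Lemma~\ref{lem:CK}, because $\sigma(da)=-z_0''$. If $z_0=\alpha_0\tau+\beta_0$, then $(\alpha_0,\beta_0)\in\C^2$ has a finite
$\Gamma$-orbit modulo $\Z^2$ and is therefore rational. In that case $a$ vanishes at the real point from which
we started. Thus $C(\tau)a^{k-2}$ is a polynomial in $\alpha$, and a power of $Y_-$ lowers the pole order. The
claim follows.

Since $[Y_-,Y_+]$ is a non-zero scalar, we can now write $\varpi=\sum_dY_+^d\varpi^{(d)}$ uniquely with
$Y_-\varpi^{(d)}=0$, as in \cite[\S6]{BRR}. Each $\varpi^{(d)}$ arises from $\varpi$ by a polynomial in $Y_\pm$, so it is
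an invariant eigenvector. On eigenvectors of weight $\kappa$ in the kernel of $Y_-$, we have $D_-=X_-$ and
\[
4D_+D_-=\nu^2-\big(\kappa-\tfrac32\big)^2 .
\]
If $\kappa=\frac32\pm\nu$, then such a vector is a holomorphic principal part, because $D_+$ is injective.
Otherwise it is $D_+$ applied to a multiple of its image under $X_-$, and we repeat the argument in weight
$\kappa-2$. The process ends with zero or at the first weight in $\{\frac32\pm\nu\}$. Uniqueness follows from the
injectivity of $D_+$.
\end{proof}

\section{Theta decompositions}\label{sec:theta}

It remains to realize holomorphic principal parts by Jacobi forms. For negative index the relevant
quantities are residues against theta series. Related residue calculations for meromorphic Jacobi forms
appear in \cite{Zw,DMZ,BRZ}.

\begin{lemma}\label{lem:lift}
Let $m=-n<0$, and let $\varpi$ be a holomorphic principal part that satisfies \eqref{eq:elliptic}. There is
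a unique section $\wh\varpi$ of $\cA^+$ with principal part $\varpi$ that satisfies \eqref{eq:elliptic} and is
H-harmonic. Moreover, $D_-\wh\varpi=0$ and
\begin{equation}\label{eq:h}
Y_-\wh\varpi=\sum_lh_l\,\theta_{n,l}^*,\qquad
h_l(\tau)=2\pi i\sqrt n\sum_{z\in\C/(\Z\tau+\Z)}\Res_z(\varpi\,\theta_{n,l}).
\end{equation}
\end{lemma}

\begin{proof}
A partition of unity gives a solution $f$ of \eqref{eq:elliptic} that differs locally from a meromorphic
representative of $\varpi$ by a smooth function. Then $Y_-f$ is smooth. On each torus, $Y_-$ is elliptic and
injective on smooth solutions of \eqref{eq:elliptic}. The orthogonal complement of its image is
$\ker Y_+$, which is spanned by the $\theta_{n,l}^*$. Hence there is a unique smooth correction $\wh\varpi$ of $f$
such that $Y_+Y_-\wh\varpi=0$, and it depends smoothly on $\tau$.

Stokes's theorem for $\wh\varpi\,\theta_{n,l}\,dz$ and \eqref{eq:orth} give \eqref{eq:h}. In particular, $h_l$ is
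holomorphic. The function $D_-\wh\varpi$ is smooth, and $Y_-D_-\wh\varpi=\sum_lh_l(D_+\theta_{n,l})^*=0$. Therefore
$D_-\wh\varpi=0$. So $\partial_{\ov z}\wh\varpi$ and $\partial_{\ov\tau}\wh\varpi$ are real-analytic, and $\wh\varpi$ is a section of $\cA^+$.
\end{proof}

This provides a version of Zwegers's functions. Let $\vartheta=\theta_{\frac12,\frac12}$ be the odd Jacobi theta
function, up to a constant. Consider the principal parts at $z=0$ of
\[
z^j\vartheta^{-2n},\qquad j=-1\quad\text{or}\quad1\le j\le 2n-1,
\]
extended to the lattice by \eqref{eq:elliptic}. Their span over $\cO(\HH)$ is stable under $\Mp(\Z)$. The
$\theta_{n,l}$ span the same space as $\vartheta^{2n}$ and the $\vartheta^{2n}\wp^{(i)}$ with $0\le i\le2n-2$, and in these
bases the residue pairing is triangular with non-zero constant diagonal. So there is a unique $\varpi_l$ in
our span for which \eqref{eq:h} gives the $l$-th unit vector. We set $\wh\mu_{n,l}:=\wh\varpi_l$.

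Then $Y_-\wh\mu_{n,l}=\theta^*_{n,l}$ and $D_-\wh\mu_{n,l}=0$. By uniqueness, $(\wh\mu_{n,l})_l$ has weight $\frac12$ and the
type dual to that of $(\theta_{n,l})_l$. Up to normalization, these are the properties of the
$\wh\mu$-functions used in \cite[\S5]{BRR}. They determine $(\wh\mu_{n,l})_l$ up to a meromorphic form, so the
space $\cT_{k,-n}$ does not depend on the choice. In \eqref{eq:thetalike}, the vector $(h_l)_l$ has weight
$k-\frac12$ and the type that makes $\sum_lh_l\wh\mu_{n,l}$ invariant.

\begin{proposition}\label{prop:ML}
We have $\cT_{k,m}\subset\MJ_{k,m}(k-\frac32)$. Taking principal parts maps $\cT_{k,m}$ onto the space of invariant
holomorphic principal parts of weight $k$ and index $m$. The kernel consists of the holomorphic forms.
\end{proposition}

\begin{proof}
The elements of $\cT_{k,m}$ are annihilated by $\cN$ and $D_-$, so the first claim follows from
\eqref{eq:Omega}.

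Let $m<0$. Every element of $\cT_{k,m}$ is the lift of its principal part, which gives injectivity. If $\varpi$ is
invariant and $h_l$ is as in \eqref{eq:h}, then $\wh\varpi$ and $\sum_lh_l\wh\mu_{|m|,l}$ are invariant. Their difference
is annihilated by $Y_-$ and $D_-$, so it is meromorphic. Hence $\wh\varpi\in\cT_{k,m}$.

Let $m>0$. Choose a torsion-free normal subgroup $\Gamma_1\subset\Gamma$ of finite index on which $\chi$ is trivial.
Jacobi forms for $\Gamma_1$ are sections of a line bundle $\mathcal L$ on the universal elliptic curve over the open
Riemann surface $\Gamma_1\backslash\HH$. The degree of $\mathcal L$ on the fibers is $2m>0$, so its first direct image
vanishes. The base is Stein, and hence $H^1(\mathcal L)=0$. Thus $\varpi$ is the principal part of a meromorphic
section, and we average this section over $\Gamma_1\backslash\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
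All terms of \eqref{eq:main} lie in $\MJ_{k,m}(\nu)$, by Section~\ref{sec:forms} and Proposition~\ref{prop:ML}.
Note here that $I_{-k}(\nu)$ is empty unless $\nu$ is real.

Conversely, let $\phi\in\MJ_{k,m}(\nu)$. By Theorem~\ref{thm:poles} and Proposition~\ref{prop:mixed}, there is a
unique $E$ such that locally $\phi-E=\phi^++\phi^-$ with $\phi^\pm\in\cA^\pm$. The classes of $\phi^\pm$ modulo $\cA$ are
uniquely determined, so they are global and invariant. They are annihilated by $P$, since
$P\phi^+=-P\phi^-$ lies in $\cA^+\cap\cA^-=\cA$. Apply Propositions~\ref{prop:pure} and~\ref{prop:ML} to the
classes of $\phi^+$ and $(\phi^-)^*$. This yields $\psi_d$ and $\wt\psi_d$, with uniquely determined principal parts,
such that the remainder $\phi_0$ has no singularities. We have proved (1) and (2).

Under the hypothesis of (3), the sets $I_{\pm k}(\nu)$ are empty and $\cE_{k,m}(\nu)=0$.
\end{proof}

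\begin{proof}[Proof of Corollary~\ref{cor:harmonic}]
For $\nu=k-\frac32$ we have $\{\frac32\pm\nu\}=\{k,3-k\}$. So $I_k(\nu)$ consists of $(0,0)$ and of the pairs with $d\ge1$
and $d+2j=2k-3$, while $I_{-k}(\nu)$ consists of the pairs with $d+2j=-2k$.
\end{proof}

\begin{remark}\label{rem:BRR}
The operator $\cN$ is injective on mixed parts. It acts on the terms with $\psi_d$ and $\wt\psi_d$ in
\eqref{eq:main} by $d$ and $-d-1$. If $\phi$ is harmonic and H-harmonic, then we therefore have
$\phi=\phi_0+\psi_0$ with $\psi_0\in\cT_{k,m}$ and $\cN\phi_0=0$. By Proposition~\ref{prop:smooth}, $\phi_0$ is holomorphic
in $z$ if $m>0$, and it is zero if $m<0$. These are the decompositions of \cite[Theorems 1.1 and 1.3]{BRR}.
\end{remark}

\end{document}
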